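# A Short Proof of the Sub-optimality of the Han–Kobayashi Region

Claude

*Autonomous unpublished manuscript*

## Abstract

Nair, Xia and Yazdanpanah showed, with the help of numerical optimization, that the Han–Kobayashi region can be strictly smaller than the capacity region of a discrete memoryless interference channel. We give a short proof that can be checked by hand, using a binary channel with a weak direct link. The same family of channels shows that no fixed multi-letter extension of the region is optimal in general.

## 1 Introduction

In a discrete memoryless interference channel $\mathfrak q(y_1,y_2|x_1,x_2)$, two senders share a medium, and sender $j$ wishes to convey an independent message to receiver $j$. No computable description of the capacity region $\mathcal C$ is known. We use the definitions of [4] and measure rates in nats.

The benchmark inner bound is that of Han and Kobayashi [5]. We state it in the equivalent form of [2]; see also [4, Chapter 6].

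**Theorem 1 (Han–Kobayashi (HK) inner bound).** *A pair of nonnegative rates $(R_1,R_2)$ is achievable if, for some pmf $p(q)p(u_1,x_1|q)p(u_2,x_2|q)$ on finite alphabets,*

$$
\begin{align}
R_1&<I(X_1;Y_1|U_2,Q),\tag{1}\\
R_2&<I(X_2;Y_2|U_1,Q),\tag{2}\\
R_1+R_2&<I(X_1,U_2;Y_1|Q)+I(X_2;Y_2|U_1,U_2,Q),\tag{3}\\
R_1+R_2&<I(X_2,U_1;Y_2|Q)+I(X_1;Y_1|U_1,U_2,Q),\tag{4}\\
R_1+R_2&<I(X_1,U_2;Y_1|U_1,Q)+I(X_2,U_1;Y_2|U_2,Q),\tag{5}\\
2R_1+R_2&<I(X_1,U_2;Y_1|Q)+I(X_1;Y_1|U_1,U_2,Q)+I(X_2,U_1;Y_2|U_2,Q),\tag{6}\\
R_1+2R_2&<I(X_2,U_1;Y_2|Q)+I(X_2;Y_2|U_1,U_2,Q)+I(X_1,U_2;Y_1|U_1,Q).\tag{7}
\end{align}
$$

*The closure of the set of these pairs is the HK region $\mathcal R_{hk}$.*

The bound is tight in several cases, including strong interference and injective deterministic channels [4]. Nair, Xia and Yazdanpanah [8] showed that it is not always tight. They found binary channels with $Y_2=X_2$ on which treating interference as noise over two letters achieves a larger weighted sum-rate $\lambda R_1+R_2$, with $\lambda>1$, than any point of $\mathcal R_{hk}$. Their argument writes the HK optimum in terms of an upper concave envelope, computes this envelope for one channel, and bounds the remaining two-variable maximum by a supporting hyperplane at a numerically located point. The recent counterexamples to the optimality of Marton's region [6] and of the Zhang–Berger region [1] also rely on computer calculations.

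We prove the theorem of [8] in the same form, with binary alphabets, $Y_2=X_2$, and two-letter codes that treat interference as noise. The new step is to make the link from $X_1$ to $Y_1$ weak. Two quadratic estimates then control all choices of the auxiliaries at once, so the HK optimum never has to be found. The proof ends in Section 2.1 and uses only Theorem 1 and elementary inequalities.

The channel class and the two-letter comparison are taken from [8]. So is the shape of the code: in the Appendix of [8], sender 1 repeats a symbol and sender 2 uses a negatively correlated pair. Our channel and weight differ from those tabulated there,[^1] and we do not re-examine that table. The second-order treatment of weak signals is classical; see, for example, [9].

[^1]: Up to relabeling, the last numerical example in [8, Table 1] is close to our channel (8) with $\epsilon=0.1$.

## 2 A CZI Channel with a Weak Direct Link

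Following [8], a channel with $Y_2=X_2$ is called a *clean Z interference (CZI)* channel. We call a random variable with values in $\{-1,+1\}$ a *sign*. For $0<\epsilon\le\frac15$, consider the CZI channel whose inputs and outputs are signs and

$$
\mathfrak q(y_1|x_1,x_2)=\frac12\Big(1+y_1\big(\epsilon x_1+\tfrac12x_2\big)\Big).\tag{8}
$$

Thus $Y_1$ copies $X_1$ with probability $\epsilon$, copies $X_2$ with probability $\frac12$, and is otherwise a fair coin toss. In particular, $\mathsf E[Y_1|X_1,X_2]=\epsilon X_1+\frac12X_2$.

A sign with mean $t$ has entropy $\ln2-\phi(t)$, where

$$
\phi(t)=\tfrac{1+t}2\ln(1+t)+\tfrac{1-t}2\ln(1-t).
$$

The function $\phi$ is even and convex on $[-1,1]$, with $\phi(\pm1)=\ln2$, $\phi(0)=\phi'(0)=0$ and $\phi''(t)=1/(1-t^2)$. Taylor's theorem gives

$$
\frac{t^2}2\le\phi(t)\le\frac{t^2}{2(1-t^2)},\tag{9}
$$

where the upper bound is for $|t|<1$.

We first bound the HK region.

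**Lemma 1.** *For the channel (8), every $(R_1,R_2)\in\mathcal R_{hk}$ satisfies*

$$
\epsilon^{-2}R_1+R_2\le\ln2+\tfrac12+2\epsilon .
$$

*Proof.* It suffices to consider a pair satisfying (1) and (3) for some pmf as in Theorem 1. Put $V=(U_2,Q)$ and $M=\mathsf E[X_2|V]$. The inputs are independent given $V$, so

$$
Z:=\mathsf E[Y_1|X_1,V]=\epsilon X_1+\tfrac12M .
$$

To bound $R_1$, condition on $V=v$ and let $m$ be the value of $M$. Then $Z$ has variance at most $\epsilon^2$ and lies in $[-\tau,\tau]$, where $\tau=\epsilon+\frac12|m|$. Since $\tau^2\le\frac12$, on this interval we have $\phi''\le1/(1-\tau^2)\le1+2\tau^2$. Expanding $\phi$ about the conditional mean of $Z$ gives

$$
I(X_1;Y_1|V=v)=\mathsf E[\phi(Z)|v]-\phi(\mathsf E[Z|v])\le\frac{\epsilon^2}2(1+2\tau^2).
$$

Now $\tau^2\le\frac14m^2+\epsilon+\epsilon^2$. Averaging over $v$ and using (1), we get

$$
\epsilon^{-2}R_1\le\tfrac12+\tfrac14\mathsf E[M^2]+\epsilon+\epsilon^2.\tag{10}
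$$

To bound $R_2$, note that $Z$ is a convex combination of $X_1$, $M$ and $0$, with weights $\epsilon$, $\frac12$ and $\frac12-\epsilon$. Hence $\phi(Z)\le\epsilon\ln2+\frac12\phi(M)$. By (3) and $R_1\ge0$,

$$
\begin{aligned}
R_2&\le I(X_1,U_2;Y_1|Q)+H(X_2|V)\\
&\overset{(a)}\le\mathsf E[\phi(Z)]+\ln2-\mathsf E[\phi(M)]\\
&\le\ln2+\epsilon\ln2-\tfrac12\mathsf E[\phi(M)]\\
&\overset{(b)}\le\ln2+\epsilon\ln2-\tfrac14\mathsf E[M^2],
\end{aligned}\tag{11}
$$

where $(a)$ uses $H(Y_1|Q)\le\ln2$ and $(b)$ uses (9).

Add (10) and (11). The terms in $\mathsf E[M^2]$ cancel, and $1+\epsilon+\ln2\le2$. ∎

Next we group the channel uses into blocks of length $k$. Apply Theorem 1 to the resulting $k$-letter channel, with $U_1,U_2,Q$ constant. For any independent input blocks $X_1^k$ and $X_2^k$, this shows that

$$
\Big(\tfrac1kI(X_1^k;Y_1^k),\ \tfrac1kH(X_2^k)\Big)\in\mathcal C.\tag{12}
$$

This scheme is *treating interference as noise*. As in [8], we write $\mathcal R_{two}\subseteq\mathcal C$ for the region it gives when $k=2$, with time-sharing allowed.

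**Proposition 1.** *Let $X_{11}=\dots=X_{1k}=X$ be a uniform sign, let $X_2^k$ be independent of $X$, and put $c=\frac1k\sum_{i\ne j}\mathsf E[X_{2i}X_{2j}]$. Then, for the channel (8),*

$$
\frac1kI(X_1^k;Y_1^k)\ge\frac{\epsilon^2}{2\big(1+\frac c4+(k-1)\epsilon^2\big)} .
$$

*Proof.* Let $T=\sum_iY_{1i}$ and $\hat X=\mathsf E[X|Y_1^k]$. Given the inputs, the $Y_{1i}$ are independent signs with means $\epsilon X+\frac12X_{2i}$. Since $\mathsf E[XX_{2i}]=0$,

$$
\mathsf E[\hat XT]=\mathsf E[XT]=k\epsilon,\qquad
\mathsf E[T^2]=k+k(k-1)\epsilon^2+\tfrac14kc .
$$

By (9) and the Cauchy–Schwarz inequality,

$$
I(X;Y_1^k)=\mathsf E[\phi(\hat X)]\ge\tfrac12\mathsf E[\hat X^2]\ge\frac{(\mathsf E[\hat XT])^2}{2\,\mathsf E[T^2]} .
$$

Substitute the two moments and divide by $k$. ∎

### 2.1 Sub-optimality of the HK region

**Theorem 2.** *Let $0<\epsilon\le\frac1{125}$ and $\lambda=\epsilon^{-2}$. For the binary CZI channel (8),*

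$$
\max_{\mathcal R_{hk}}(\lambda R_1+R_2)\ \le\ \ln2+\tfrac12+2\epsilon\ <\ \ln2+\tfrac12+\tfrac1{60}-\epsilon^2\ \le\ \max_{\mathcal R_{two}}(\lambda R_1+R_2).
$$

*In particular, $\mathcal R_{hk}\subsetneq\mathcal C$.*

*Proof.* The first inequality is Lemma 1. The second holds because $2\epsilon+\epsilon^2\le\frac{251}{15625}<\frac1{60}$.

For the third, let sender 1 repeat a uniform sign twice. Let $X_{21}$ be a uniform sign and let $X_{22}=BX_{21}$, where $B$ is an independent sign with mean $-\frac14$. Then $c=-\frac14$. By Proposition 1 and (9), the pair (12) satisfies

$$
\lambda R_1\ge\frac8{15+16\epsilon^2}\ge\frac12+\frac1{30}-\epsilon^2,
\qquad
R_2=\ln2-\tfrac12\phi\big(\tfrac14\big)\ge\ln2-\frac1{60}.
$$

Adding these bounds completes the proof. ∎

For example, $\epsilon=\frac1{125}$ gives the channel

$$
\big[\mathfrak q(+1|x_1,x_2)\big]=\begin{bmatrix}0.754&0.254\\0.746&0.246\end{bmatrix},
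$$

with rows indexed by $x_1=+1,-1$ and columns by $x_2=+1,-1$.

### 2.2 Intuition and an extension to longer blocks

In the HK scheme, sender 2 helps receiver 1 by giving $X_2$ a conditional bias $M$. By (10) and (11), the benefit is at most quadratic in $M$ and the cost is at least quadratic, up to errors of order $\epsilon$. With the weight $\lambda=\epsilon^{-2}$, the cost cancels the benefit.

Over two letters, sender 2 can instead give its symbols a correlation $-\rho$. The entropy cost $\frac12\phi(\rho)\approx\rho^2/4$ is again quadratic. However, the interference now partly cancels in $Y_{11}+Y_{12}$, and a repeated signal gains about $\rho/8$ in $\lambda R_1$. Repetition costs nothing to leading order because the signal is weak. For small $\rho$, the linear gain exceeds the quadratic cost.

This is the principle behind water-filling at low power [3, Chapter 9]: put the signal in the direction with the least noise. For Gaussian interference channels with Gaussian inputs, correlation across time is known not to enlarge the HK region [7].

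Longer blocks cancel the interference completely. Let $k=2\lceil1/\epsilon\rceil$, and let $X_2^k$ be uniform on the sign sequences with sum zero. Then $c=-1$ and $H(X_2^k)=\ln\binom k{k/2}\ge k\ln2-\ln(k+1)$. By Proposition 1, there are achievable pairs with

$$
(\epsilon^{-2}R_1,\ R_2)\longrightarrow\big(\tfrac23,\ \ln2\big)\qquad\text{as }\epsilon\to0.\tag{13}
$$

The HK scheme over a fixed number of letters cannot approach this point. This yields the following extension, which is proved in the Appendix and is not needed for Theorem 2.

**Proposition 2.** *Fix $n\ge1$. For all sufficiently small $\epsilon>0$, the HK region of the $n$-letter extension of (8), scaled by $1/n$, is strictly smaller than $\mathcal C$.*

## 3 Conclusion

The sub-optimality of the HK region can be established without evaluating the region. When the direct link is weak, correlating the interference gives a first-order gain at a second-order cost, and single-letter auxiliaries cannot reproduce that gain.

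## 4 Appendix

### Proof of Proposition 2

All implied constants below depend only on $n$. Let $\pi$ be the uniform pmf on $\{-1,+1\}^n$. If sender 1 transmits $x$ and $X_2^n$ has pmf $P$, then $Y_1^n$ has pmf

$$
W_\epsilon^{x,P}(y)=2^{-n}\sum_sP(s)\prod_{i=1}^n\Big(1+y_i\big(\epsilon x_i+\tfrac12s_i\big)\Big).
$$

This is a polynomial in $\epsilon$ and the entries of $P$, and it is at least $8^{-n}$ for $0\le\epsilon\le\frac15$. The Taylor expansions in $\epsilon$ below are therefore uniform in $(x,P)$. At $\epsilon=0$ the pmf does not depend on $x$, and we denote it by $W_0^P$.

First,

$$
D(W_\epsilon^{x,P}\|W_0^P)\le\epsilon^2G(P)+O(\epsilon^3),\qquad
G(P):=\max_x\frac12\sum_y\frac{\big(\partial_\epsilon W_\epsilon^{x,P}(y)|_{\epsilon=0}\big)^2}{W_0^P(y)} .
$$

Since $W_\epsilon^{x,\pi}(y)=2^{-n}\prod_i(1+\epsilon x_iy_i)$, we have $G(\pi)=\frac n2$. The function $G$ is continuous, so $G\le\frac{7n}{12}$ on a neighborhood of $\pi$. Outside that neighborhood, $G$ is bounded and $D(P\|\pi)$ is bounded away from zero. Hence there is $K=K(n)>0$ such that, for all $x$ and $P$,

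$$
D(W_\epsilon^{x,P}\|W_0^P)\le\epsilon^2\Big(\frac{7n}{12}+K\,D(P\|\pi)\Big)+O(\epsilon^3).\tag{14}
$$

Second, at $\epsilon=0$ the channel replaces a uniformly random subset of the coordinates of $X_2^n$ by fair coin tosses. Replacing a fixed subset preserves $\pi$, so by data processing it does not increase the divergence from $\pi$. Replacing all coordinates, which happens with probability $2^{-n}$, makes this divergence zero. By convexity,

$$
D(W_\epsilon^{x,P}\|\pi)=D(W_0^P\|\pi)+O(\epsilon)\le(1-2^{-n})D(P\|\pi)+O(\epsilon).\tag{15}
$$

Now let $(nR_1,nR_2)$ satisfy (1) and (3) for the $n$-letter channel. Put $V=(U_2,Q)$, let $P_V$ be the conditional pmf of $X_2^n$ given $V$, and let $d=\mathsf E[D(P_V\|\pi)]$. Given $(X_1^n,V)$, the output $Y_1^n$ has pmf $W_\epsilon^{X_1^n,P_V}$.

Recall that $I(A;B)\le\mathsf E[D(P_{B|A}\|r)]$ for every pmf $r$. Apply this conditionally on $V$ with $r=W_0^{P_V}$, and conditionally on $Q$ with $r=\pi$. By (14) and (15),

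$$
\begin{aligned}
nR_1&\le I(X_1^n;Y_1^n|V)\le\epsilon^2\Big(\frac{7n}{12}+Kd\Big)+O(\epsilon^3),\\
nR_2&\le I(X_1^n,U_2;Y_1^n|Q)+H(X_2^n|V)\le(1-2^{-n})d+(n\ln2-d)+O(\epsilon).
\end{aligned}
$$

Eliminating $d$ shows that every point of the scaled $n$-letter HK region satisfies

$$
\epsilon^{-2}R_1+2^nK\,(R_2-\ln2)\le\tfrac7{12}+O(\epsilon).
$$

Along the achievable pairs in (13), the left side tends to $\frac23>\frac7{12}$. These pairs therefore lie outside the region for all sufficiently small $\epsilon$. ∎
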